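\documentclass[11pt,a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\HH}{\mathcal H}
\newcommand{\HC}{\mathcal H_{\mathrm{CP}}}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\EE}{\mathcal E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\pa}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Arnold diffusion in Medium Earth Orbit: optimal time,\\ and drift without ans\"atze for generic nodal frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
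\maketitle

\begin{abstract}
We study the secular motion of a Galileo satellite under the oblateness of the Earth and the attraction of the Moon, taking the inclination $i_{\rm M}$ of the lunar orbit as a small parameter. Assuming three ans\"atze checked numerically, Alessi, Baldom\'a, Giralt and Guardia constructed orbits whose energy drifts until the eccentricity reaches the reentry value $0.78$. They gave no bound on the time. Under a weaker hypothesis, we show that this drift takes place in a time of order $1/i_{\rm M}$, which is optimal.

We also prove diffusion with no ansatz and no computer assistance. For every frequency of the lunar node outside a countable set, and with all other parameters at their Galileo values, the energy can be driven across any compact subinterval of the same range that avoids a closed countable set of exceptional energies.
\end{abstract}

\section{Introduction}

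Navigation satellites fly too high for atmospheric drag to remove them at the end of their life. One proposed remedy is to let the Moon increase the eccentricity until the pericenter enters the atmosphere. For Galileo, whose inclination is close to $56^\circ$, this growth is tied to the resonance $2g+h$ between the argument of pericenter $g$ and the longitude of the node $h$.

The works \cite{DLGE,LE} attributed the growth to the normally hyperbolic manifold formed by the circular orbits near this resonance. Alessi, Baldom\'a, Giralt and Guardia \cite{ABGG} turned this picture into a theorem. For small lunar inclination $i_{\rm M}$, they obtained an orbit whose energy increases from $1.7\cdot10^{-8}$ to $1.3\cdot10^{-6}$ and whose eccentricity reaches $0.78$. Their result rests on three ans\"atze, supported by non-rigorous numerics, about the coplanar model $i_{\rm M}=0$ and its first order perturbation. It does not bound the drift time, which they expected to be $O(1/i_{\rm M})$ \cite[Remark 4.5]{ABGG}. In the companion paper \cite{ABGGP}, the circular orbits are proved to be hyperbolic when the ratio of lunar to oblateness perturbation is small enough. That result is not known to cover Galileo.

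This paper has two goals. The first is to prove the expected time bound, under a weaker hypothesis than that of \cite{ABGG} (Theorem \ref{thm:time}). The second is to prove diffusion without any numerical hypothesis (Theorem \ref{thm:free}). The price is a countable set of excluded frequencies and a closed countable set of energies that we do not know how to cross. We know of no earlier unconditional proof of diffusion in this model.

Section \ref{sec:model} presents the model and the results. Section \ref{sec:red} reduces the coplanar model to a map of the disc, and Section \ref{sec:cop} studies its periodic and homoclinic orbits. Section \ref{sec:mel} deals with the Melnikov coefficient. The drifting orbits are constructed in Section \ref{sec:full}.

\subsection{The diffusion mechanism}

As in \cite{Arnold,ABGG}, the energy changes a little during each homoclinic excursion. We do not use KAM tori. We follow a short curve in the unstable direction and let it wait near the circular orbits until the phase of the Moon is favourable. Optimal drift speeds have been obtained in other problems by related means. See \cite{Pif,GT,CG,GKMR} for systems with transverse homoclinic orbits, and \cite{BBB,Tre} for systems with coinciding separatrices.

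Removing the ans\"atze takes three further steps.
\begin{enumerate}
\item Hyperbolicity is proved by hand, with two explicit barriers for a Riccati equation.
\item Every eccentric orbit completes a turn of the node faster than the circular orbit of the same energy. Together with a prime end argument, this gives homoclinic orbits at all but finitely many energies. The argument descends from \cite{CL,Mather,OC}; here a comparison of actions replaces the nondegeneracy of fixed points assumed in \cite{OC}. We do not decide whether the separatrices split, and treat both cases.
\item The Melnikov coefficient is a Fourier transform evaluated at the nodal frequency. Its nondegeneracy is read off from its complex poles.
\end{enumerate}
Unlike in genericity results such as \cite{CdlL}, the perturbation is fixed and only its frequency varies.

\section{The secular Hamiltonian and the main results}\label{sec:model}

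We use the Hamiltonian $\mathtt H$, the constants and the units of \cite[Section 2]{ABGG}. Thus $L=1$, $\alpha=0.077$, the obliquity is $\epsilon=23.44^\circ$, and the Keplerian term is dropped. The Delaunay actions conjugate to $g$ and $h$ are $G=\sqrt{1-e^2}$ and $H=G\cos i$. We write $\iota=i_{\rm M}$ and denote the node of the Moon by $\Omega$.

We divide $\mathtt H$ by the oblateness coefficient $\rho_0\simeq5.0145\cdot10^{-5}$ and rescale time accordingly. Then $\dot\Omega=\nu$, with nominal value $\nu\simeq1.776$. The energy range of \cite{ABGG} becomes
\[
[E_0,E_1]=\rho_0^{-1}\,[1.7\cdot10^{-8},\,1.3\cdot10^{-6}]\subset(0,\,0.026).
\]
The relative strength of the Moon, $\kappa=\alpha^3\rho_1/\rho_0$, satisfies $0.1124<\kappa<0.1125$.

Put $c=\cos i$, $s=\sin i$ and
\[
X=c\cos\epsilon+s\sin\epsilon\cos h,\quad Y=s\cos\epsilon-\sin\epsilon\,(c\cos h+\ii\sin h),\quad D=\Im(\ee^{\ii g}Y).
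\]
Here $X$ and $D$ are the components of the pole of the ecliptic along the orbit normal and along the pericenter, and $X^2+|Y|^2=1$. Summing the terms listed in \cite[Appendix A.1]{ABGG} gives
\begin{equation}\label{eq:H}
\HH_\iota:=\mathtt H/\rho_0=\HC+\iota\Re(\ee^{\ii\Omega}R)+O(\iota^2),\qquad \HC=\frac{1-3c^2}{4G^3}+V_0+e^2V_1,
\end{equation}
where
\[
V_0=\frac\kappa8(1-3X^2),\qquad V_1=\frac\kappa8(3X^2+15D^2-6)=\frac32V_0-\frac{15\kappa}{16}\Re(\ee^{2\ii g}Y^2).
\]
This is the classical quadrupole form; see for instance \cite{TTN}.

As in \cite{ABGG} we use the variables
\[
x=2g+h,\qquad \Gamma=H-G/2,\qquad z=(\xi,\eta)=\sqrt{2-2G}\,\bigl(\cos\tfrac x2,\sin\tfrac x2\bigr).
\]
For $G>0$, the Hamiltonian $\HH_\iota$ is analytic and even in $z$, and $2\pi$-periodic in $h$. Apart from this, the only fact about $R$ that we need is
\begin{equation}\label{eq:ImR}
\Im R=\frac{\pa_h\HC}{\sin\epsilon},
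\end{equation}
with $\pa_h$ taken at fixed $G,H,g$. It expresses that $\HC$ depends on the node of the lunar plane only through its difference with $h$. In the notation of \cite{ABGG}, it is the identity $\frac32(U_2^{m,1}+U_2^{m,-1})=mU_2^{m,0}/\sin\epsilon$ for $m=1,2$. Along solutions,
\begin{equation}\label{eq:Hdot}
\frac{d}{dt}\HH_\iota=\iota\Re(\ii\nu\,\ee^{\ii\Omega}R)+O(\iota^2).
\end{equation}

\begin{definition}
Let $\ell=1$ or $\ell=|\log\iota|$. The energy is \emph{controllable with delay $\ell$} on a compact interval $I$ if for every $\delta>0$ there are $C,\iota_0>0$ with the following property. For $0<\iota<\iota_0$ and every function $\EE:[0,\infty)\to I$ with Lipschitz constant at most $\iota/(C\ell)$, there is a trajectory with
\[
0<e(0)<\delta,\qquad \HH_\iota(0)=\EE(0),\qquad |\HH_\iota(t)-\EE(t)|\le C\iota\quad\text{for all }t\ge0.
\]
\end{definition}

In particular, $I$ can then be crossed in either direction in time $O(\ell/\iota)$.

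For $E\in[0,0.026]$, the coplanar Hamiltonian $\HC$ has a circular periodic orbit $\PP=\PP_E$ of energy $E$ and period $\TT=\TT(E)$, with $h=0$ at $t=0$. We shall prove that it is hyperbolic. Let $\chi$ be an orbit homoclinic to $\PP$. We parametrize it so that $\chi(t)-\PP(t)\to0$ as $t\to-\infty$, and define $\zeta$ modulo $\TT$ by $\chi(t)-\PP(t-\zeta)\to0$ as $t\to+\infty$. Its \emph{Melnikov coefficient} is
\begin{equation}\label{eq:f}
f=\int_\RR\bigl[R(\chi(t-\TT))-R(\chi(t))\bigr]\ee^{\ii\nu t}\,dt.
\end{equation}
We call $E$ \emph{nondegenerate} if $\PP_E$ has a transverse homoclinic orbit with $f\ne0$ such that
\[
\nu\TT\notin\pi\ZZ,\qquad\text{or}\qquad \nu\TT\in2\pi\ZZ\ \text{ and }\ \nu\zeta\notin\pi\ZZ.
\]

\begin{theorem}\label{thm:time}
Let $\nu\ne0$, and assume that every $E\in[E_0,E_1]$ is nondegenerate. Then the energy is controllable on $[E_0,E_1]$ with delay $1$.

Assume also that a homoclinic orbit of $\PP_{E_1}$ reaches an eccentricity larger than $0.78$. Then for every $\delta>0$ there is $C$ such that, for all small $\iota>0$, there are a trajectory and a time $T$ with
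\[
\HH_\iota(0)=E_0,\quad 0<e(0)<\delta,\quad |\HH_\iota(T)-E_1|\le C\iota,\quad e(T)=0.78,\quad T\le\frac C\iota .
\]
Up to time $T$, this trajectory stays within $\delta$ of the orbits $\PP_E$ and of the homoclinic orbits in the hypotheses. The bound is optimal: every trajectory with this change of energy needs a time at least $1/(C\iota)$.
\end{theorem}

\begin{remark}
Ans\"atze 5.1, 5.6 and 6.6 of \cite{ABGG} imply these hypotheses at the nominal frequency. Ansatz 5.1 gives the transverse homoclinic orbits, their eccentricity, and $\nu\TT\in[3.9\pi,4.15\pi]$. By \eqref{eq:fAB} below, Ansatz 6.6 says that $f\neq0$. The first half of Ansatz 5.6 gives $\nu\zeta\notin\pi\ZZ$ when $\nu\TT=4\pi$; its second half is not needed. We also allow any homoclinic orbit at each energy.

Theorem \ref{thm:time} therefore strengthens \cite[Theorem 2.3]{ABGG}. As there, bounds on the inclination are inherited from the coplanar orbits, and the end values are attained up to a small error. In particular, the condition $e(0)=0$ in \cite{ABGG} must be read as ``arbitrarily small'', since $\{e=0\}$ is invariant.
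\end{remark}

The second result has no hypothesis on the dynamics.

\begin{theorem}\label{thm:free}
There is a countable set $\mathcal N\subset\RR$ such that, for each $\nu\notin\mathcal N$, there is a closed countable set $Z\subset[E_0,E_1]$ with the following property. On every compact interval $I\subset[E_0,E_1]\setminus Z$, the energy is controllable with delay $|\log\iota|$. It is controllable with delay $1$ unless $I$ meets an open interval of energies on which the stable and unstable manifolds of $\PP_E$ coincide.
\end{theorem}

Thus the energy drifts by amounts independent of $\iota$, along intervals that fill $[E_0,E_1]$ up to a countable set.

\section{Reduction to a map of the disc}\label{sec:red}

For later use we work here on a larger energy range. Let
\[
\Phi=G^3(\HC-E)=\tfrac14(1-3c^2)-G^3(E-V_0-e^2V_1),
\]
regarded as a function of $c,G,g,h$.

\begin{lemma}\label{lem:red}
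Let $-0.05\le E\le0.026$ and $0\le G\le1$. The equation $\Phi=0$ has a unique solution $c\in(0.48,0.68)$. Let $w=-\pa_c\Phi$ at this solution, and let $c_0(h)$, $w_0(h)$ be the values of $c$, $w$ at $G=1$. Then $0.6\le w\le1.2$, $w_0\ge0.66$, and
\begin{equation}\label{eq:fast}
\frac1{w_0}-\frac{G^4}{w}\ge0.05\,(1-G).
\end{equation}
\end{lemma}

\begin{proof}
Since $X^2+D^2\le1$, we have $-0.0282\le V_0\le0.0141$ and $-0.0844\le V_1\le0.1266$. Changing $i$ rotates the orbital frame at unit speed, so
\[
|\pa_iV_0|\le3\kappa/8,\qquad|\pa_i^2V_0|\le3\kappa/4,\qquad|\pa_iV_1|\le15\kappa/8.
\]
For $c\in[0.48,0.68]$ we have $s\ge0.733$. As $\pa_c=-s^{-1}\pa_i$, it follows that
\[
|\pa_cV_0|\le0.058,\qquad|\pa_c^2V_0|\le0.24,\qquad|\pa_cV_1|\le0.29.
\]
Also $G^3e^2\le0.186$. Hence $G^3(E-V_0-e^2V_1)\in[-0.088,0.07]$, while $\frac14(1-3c^2)$ equals $0.0772$ at $c=0.48$ and $-0.0968$ at $c=0.68$. Moreover
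\[
-\pa_c\Phi=\tfrac32c-G^3\pa_cV_0-G^3e^2\pa_cV_1
\]
lies in $[0.6,1.2]$, and is at least $0.66$ when $G=1$. This proves everything except \eqref{eq:fast}.

Put $q=1-G^4$, so that $1-G^3\le q$ and $G^3e^2\le q/2$. At $c=c_0$,
\[
|\Phi|=|(1-G^3)(E-V_0)+G^3e^2V_1|\le0.128\,q.
\]
Thus $|c-c_0|\le0.214\,q$, and
\[
|w-w_0|\le(1.74\cdot0.214+0.058+0.145)\,q\le0.58\,q.
\]
Therefore $w-G^4w_0=w-w_0+qw_0\ge0.08\,q$, which gives \eqref{eq:fast}.
\end{proof}

On this component of the energy level, $\dot h=-w/G^4$. We take $\sigma=-h$ as the new time. The motion of $z$ is then governed by the periodic Hamiltonian $\Gamma=G(c-\frac12)$, which is analytic on the closed disc $\mathbb B=\{|z|^2\le2\}$.

Let $F=F_E:\mathbb B\to\mathbb B$ be the map from $\sigma=0$ to $\sigma=2\pi$. It is analytic, preserves area, and acts as a rotation on the boundary $G=0$. Its fixed point $0$ corresponds to $\PP_E$. Since $\HC$ is even in $z$ and invariant under $(g,h)\mapsto(-g,-h)$, the reflection in either coordinate axis conjugates $F$ to $F^{-1}$.

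By \eqref{eq:fast}, the return time satisfies
\begin{equation}\label{eq:ret}
\mathrm t_E(z)=\int_0^{2\pi}\frac{G^4}{w}\,d\sigma<\TT(E)\qquad\text{for all }z\ne0.
\end{equation}
The period $\TT$ is strictly increasing, because $\pa_Ew_0=-(\frac32-\pa_c^2V_0)/w_0<0$.

Let $\vartheta=\frac12(\eta\,d\xi-\xi\,d\eta)$, and let $S_E(z)=\int(\vartheta+\Gamma\,dh)$ be the action of the orbit from $z$ to $F(z)$. Then $F^*\vartheta-\vartheta=dS_E$. Since $\pa_E\Gamma=1/\dot h$, along any $C^1$ curve of pairs $(E,z)$ with $F_E(z)=z$ we have
\begin{equation}\label{eq:dS}
d\bigl(S_E(z)\bigr)=\mathrm t_E(z)\,dE.
\end{equation}

\section{The coplanar secular Hamiltonian}\label{sec:cop}

\subsection{Hyperbolicity of the circular orbits}

At $G=1$, differentiating \eqref{eq:H} gives
\begin{equation}\label{eq:gdot}
\dot g=cw_0-3E+\frac{15\kappa}8\Re(\ee^{2\ii g}Y^2).
\end{equation}
By Lemma \ref{lem:red}, $\dot g\ge0.48\cdot0.66-0.078-0.211>0$. The direction $x/2$ of a solution of the variational equation along $\PP_E$ obeys
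\begin{equation}\label{eq:ric}
\frac{dx}{d\sigma}=d+\Re(\beta\ee^{\ii x}),\qquad d=2c-1-\frac{6E}{w_0},\qquad\beta=\frac{15\kappa}{4w_0}\ee^{\ii\sigma}Y^2.
\end{equation}

\begin{proposition}\label{prop:hyp}
For $0\le E\le0.026$, the matrix $DF_E(0)$ has eigenvalues $\Lambda>1>\Lambda^{-1}$. The unstable direction lies in the open second and fourth quadrants, and the stable direction in the other two.
\end{proposition}

\begin{proof}
\emph{Step 1: enclosures.} Put $m=\cos\sigma$. On $\PP_E$,
\[
c^2+\tfrac\kappa2X^2=c_*^2:=\tfrac13+\tfrac\kappa6-\tfrac43E,\qquad0.5633\le c_*\le0.5934.
\]
From $c\le c_*$ we get $0<X\le\cos(i-\epsilon)\le0.865$. Hence $0.524\le c\le0.594$ and $0.804\le s\le0.852$. In this range,
\begin{align*}
\cos(i-\epsilon)&\in[0.819,0.865],&\cos(i+\epsilon)&\in[0.141,0.225],\\
\sin(i-\epsilon)&\in[0.501,0.574],&\sin(i+\epsilon)&\in[0.974,0.990].
\end{align*}
Now $X$ is the mean of the two cosines, and $\Re Y$ the mean of the two sines, with weights $(1\pm m)/2$. Put $Y_0=0.76-0.222\,m+0.398\,\ii\sin\sigma$. Then
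\[
0.48+0.339\,m\le X\le0.545+0.32\,m,\qquad|Y-Y_0|\le\varDelta:=0.0228+0.0145\,m.
\]
By concavity, $|Y|=\sqrt{1-X^2}\le0.878-0.185\,m$. From $c=c_*-\kappa X^2/(2(c_*+c))$ we obtain
\[
0.5633-0.052X^2\le c\le0.5934-0.047X^2.
\]
Next, $w_0=\frac32c+\frac{3\kappa}{4s}X\Re Y$, with $0.098\le\frac{3\kappa}{4s}\le0.105$. We use $X^2+(\Re Y)^2\le1$ for the upper bound and $\Re Y\ge0.501$ for the lower one:
\begin{align*}
w_0&\le0.8901-0.0705X^2+0.105X\Re Y\le0.919,\\
w_0&\ge0.84495+X(0.04909-0.078X)\ge0.829.
\end{align*}
Consequently
\begin{align*}
d&\le0.1868-0.094X^2\le0.166-0.03\,m,\\
d&\ge-0.0616-0.104X^2\ge-0.104-0.036\,m,
\end{align*}
and $|15\kappa/(4w_0)-0.484|\le0.026$. For $\beta_0=0.484\,\ee^{\ii\sigma}Y_0^2$ this gives
\begin{align*}
|\beta-\beta_0|&\le0.026|Y|^2+0.484\,\varDelta(2|Y|+\varDelta)\\
&\le(0.878-0.185\,m)(0.045+0.0093\,m)+0.0007\le0.041.
\end{align*}
Expanding the square of $Y_0=0.76+0.088\,\ee^{\ii\sigma}-0.31\,\ee^{-\ii\sigma}$ shows that $|\beta_0-(b_1+\ii b_2)|\le0.005$, where
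\[
b_1=-0.228+0.3\cos\sigma+0.065\cos2\sigma,\qquad b_2=0.207\sin\sigma+0.065\sin2\sigma.
\]
Hence the right side of \eqref{eq:ric} lies between the two functions $d_\pm+b_1\cos x-b_2\sin x$, where
\[
d_+=0.212-0.03\cos\sigma,\qquad d_-=-0.15-0.036\cos\sigma.
\]

\emph{Step 2: barriers.} Let $x_1=2\arctan p$ and $x_2=\pi+2\arctan q$, with
\[
p=0.13\sin\sigma+0.023\sin2\sigma,\qquad q=-0.174\sin\sigma-0.007\sin2\sigma.
\]
Solutions cross the graph of $x_1$ strictly downwards if
\[
[d_++b_1-2b_2p-2p']+(d_+-b_1)p^2<0.
\]
The bracket equals
\[
-0.044405-0.003211\cos\sigma-0.00009\cos2\sigma+0.013211\cos3\sigma+0.001495\cos4\sigma,
\]
which is at most $-0.026$. The other term is at most $0.705\cdot0.153^2<0.017$.

Solutions cross the graph of $x_2$ strictly upwards if
\[
[d_--b_1+2b_2q-2q']+(d_-+b_1)q^2>0.
\]
This bracket equals
\[
0.041527-0.000759\cos\sigma-0.000982\cos2\sigma+0.012759\cos3\sigma+0.000455\cos4\sigma,
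\]
which is at least $0.026$. The other term is at least $-0.577\cdot0.181^2>-0.019$.

The strip $x_2\le x\le x_1+2\pi$ is therefore strictly forward invariant. So $DF_E(0)$ maps the closed second quadrant, minus the origin, into its interior. Its determinant is $1$, and the Perron--Frobenius theorem concludes the proof.
\end{proof}

\subsection{Homoclinic orbits}

\begin{lemma}\label{lem:action}
There are only finitely many $E\in[0,0.026]$ for which $F_E$ has a fixed point $z\neq0$ with $S_E(z)=S_E(0)$.
\end{lemma}

\begin{proof}
The set of such pairs $(E,z)$ is semianalytic, and it is compact because $0$ is hyperbolic. It therefore has finitely many components, each connected by piecewise $C^1$ arcs \cite{BM}. Along such an arc, \eqref{eq:dS} gives $(\mathrm t_E(z)-\TT(E))\,dE=0$. By \eqref{eq:ret}, $E$ is constant on each component.
\end{proof}

Let $W$ be the unstable branch of $0$ that starts in the second quadrant. We parametrize it by $\omega_\tau$, $\tau\in\RR$, with $F(\omega_\tau)=\omega_{\tau+1}$.

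\begin{lemma}\label{lem:ends}
If $E$ is not one of the energies of Lemma \ref{lem:action}, then $W$ leaves the closed second quadrant.
\end{lemma}

\begin{proof}
Suppose it does not. Let $K$ be the limit set of $\omega_\tau$ as $\tau\to+\infty$. If $0\in K$, then $W$ accumulates on the local stable manifold away from $0$. This is impossible, since that manifold lies in the open first and third quadrants. So $0\notin K$, and by invariance $K\cap W=\emptyset$. Thus near each of its points, $W$ is an analytic arc that coincides with $\overline W$.

Extend $F$ outside $\mathbb B$ by its boundary rotation. Let $\mathcal D$ be the component adjacent to $W$ of the complement of $\overline W$ in the sphere. It is invariant and simply connected. Let $\varphi$ be a Riemann map from the unit disc onto $\mathcal D$. By Carath\'eodory's theorem on prime ends, $\varphi^{-1}F\varphi$ extends to a homeomorphism of the closed disc. One side of $W$ corresponds to an invariant boundary arc. Let $b$ be the end of this arc at $\tau=+\infty$.

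By Wolff's length--area lemma, there are circular cross-cuts centred at $b$, with radii tending to $0$, whose images $\gamma_n$ have lengths tending to $0$. (For both results see \cite[Chapter 2]{Pom}.) One end of $\gamma_n$ is a point $y_n=\omega_{\tau_n}$, with $\tau_n\to\infty$. The domain $\mathcal D_n$ that $\gamma_n$ cuts off on the side of $b$ has area tending to $0$.

The cross-cut $F(\gamma_n)$ starts at $\omega_{\tau_n+1}$ and enters $\mathcal D_n$. If it did not meet $\gamma_n$, then $F(\mathcal D_n)$ would be a subdomain of $\mathcal D_n$ of smaller area. So it meets $\gamma_n$. Hence $|F(y_n)-y_n|\to0$, and a subsequence of $y_n$ converges to a fixed point $z\in K$.

The arc of $W$ from $y_n$ to $F(y_n)$, closed up by pieces of $F(\gamma_n)$ and $\gamma_n$, bounds a Jordan domain inside $\mathcal D_n$. By Stokes' theorem, the integral of $\vartheta$ over this arc of $W$ tends to $0$. That integral equals the integral of $F^*\vartheta-\vartheta$ along $W$ from $0$ to $y_n$, which is $S_E(y_n)-S_E(0)$. So $S_E(z)=S_E(0)$ with $z\ne0$, a contradiction.
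\end{proof}

We say that $E$ is of type (T) if $\PP_E$ has a transverse homoclinic orbit. We say that it is of type (L) if, for all energies near $E$, the branch $W$ is a loop, meaning that it coincides with a stable branch.

\begin{proposition}\label{prop:TL}
All but countably many $E\in(0,0.026)$ are of type (T) or (L).
\end{proposition}

\begin{proof}
Let $E$ be as in Lemma \ref{lem:ends}. One coordinate, say $\eta$, changes sign along $W$ at some point $z_*\neq0$. The mirror image of $W$ in the $\xi$-axis is a stable branch through $z_*$. Near $z_*$ the two curves are either $\xi=\psi(\pm\eta)$, or $\eta=\pm\psi(\xi)$ with $\psi$ changing sign. So either they have a contact of odd order $k$, or their germs agree. In the latter case $W$ is a loop, by analytic continuation.

A contact of odd order produces transverse homoclinic points. This fact goes back to Conley and to Churchill and Rod \cite{CR}; we recall a proof. By \cite{Moser}, there are analytic coordinates near $0$ in which $F(u,v)=(\Lambda(uv)u,\,v/\Lambda(uv))$. An unstable arc meets the $v$-axis with order $k$, and a stable arc meets the $u$-axis with order $k$. Both are parametrized analytically by $j=(uv)^{1/k}$, say $v=V(j)$ on the first and $u=U(j)$ on the second, with $U(0)V(0)\ne0$. The $n$-th iterate of the first arc meets the second where
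\[
\Lambda(j^k)^n\,j^k=U(j)V(j).
\]
For large $n$ there is a solution with $j^k\sim U(0)V(0)\Lambda(0)^{-n}$. It is simple, because the logarithmic derivatives of the two sides differ by $k/j+O(nj^{k-1})+O(1)\ne0$.

Finally, suppose that $W$ is a loop at energy $E$. The sign change at $z_*$ persists for nearby energies, and the splitting of the two curves near $z_*$ is analytic in position and energy. If it vanishes identically, $E$ is of type (L). Otherwise the germs differ at all other nearby energies, which are then of type (T). So, apart from the energies of Lemma \ref{lem:action}, the exceptions are isolated.
\end{proof}

\section{The Melnikov coefficient}\label{sec:mel}

Write $\theta=\nu\TT$ and $\Lambda=\ee^{\lambda\TT}$. For a homoclinic orbit $\chi$ and a choice of $\zeta$, put
\begin{align*}
A&=\int_0^\TT R(\PP(t))\,\ee^{\ii\nu t}dt,\\
B&=\int_\RR\bigl[R(\chi(t))-R(\PP(t))1_{t<0}-R(\PP(t-\zeta))1_{t>\zeta}\bigr]\ee^{\ii\nu t}dt.
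\end{align*}
Splitting $R(\chi(t))$ in \eqref{eq:f} into these three pieces gives
\begin{equation}\label{eq:fAB}
f=(\ee^{\ii\theta}-1)B-(\ee^{\ii\nu\zeta}-1)A.
\end{equation}
When $\theta\notin2\pi\ZZ$ we set $M=f/(\ee^{\ii\theta}-1)$.

The unstable manifold of $\PP$ has an analytic parametrization $\mathcal U(t,\varsigma)$, $\TT$-periodic in $t$, such that the orbits through $W$ are
\[
\chi_\tau(t)=\mathcal U(t,\Lambda^\tau\ee^{\lambda t}),\qquad\chi_{\tau+1}(t)=\chi_\tau(t+\TT).
\]
The symmetry $z\mapsto-z$ acts by $\varsigma\mapsto-\varsigma$. Since $R$ is even, as $t\to-\infty$ we have
\begin{equation}\label{eq:exp}
R(\chi_\tau(t))=R(\PP(t))+\Lambda^{2\tau}\ee^{2\lambda t}\rho(t)+O(\ee^{4\lambda t}),
\end{equation}
with $\rho$ analytic and $\TT$-periodic. The same holds on the other branch. Analogous expansions hold for any even function, and on the stable manifold.

\begin{lemma}\label{lem:rho}
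For all but countably many $E\in[0,0.026]$, the function $\rho$ has at least two nonzero Fourier coefficients.
\end{lemma}

\begin{proof}
At $E=-0.05$ we have $c_0\ge0.6$ and $w_0\ge0.842$. Then $w_0d\ge0.468>15\kappa/4$, so \eqref{eq:ric} has no periodic solution. Hence, as $E$ decreases from $0$, the hyperbolicity of Proposition \ref{prop:hyp} is lost at some $E_\sharp>-0.05$, and $\lambda\to0$ as $E\downarrow E_\sharp$. We work on $(E_\sharp,0.026]$, where all the objects can be chosen analytic in $E$.

We expand three quantities along $\chi_0$, up to errors $O(\ee^{4\lambda t})$:
\begin{itemize}
\item $1-G$, with leading term $\ee^{2\lambda t}\psi(t)$;
\item the time by which $\chi_0$ is ahead of $\PP$ in the angle $\sigma$, namely $\int_{-\infty}^{\sigma}(1/w_0-G^4/w)\,d\sigma'$, with leading term $\ee^{2\lambda t}\psi_1(t)$;
\item $H(\chi_0(t))-H(\PP(t))$, with leading term $\ee^{2\lambda t}\varrho(t)$.
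\end{itemize}
The periodic function $\psi$ is positive. The ratio $\max\psi/\min\psi$ is bounded uniformly in $E$, since the variational equation has bounded coefficients. By \eqref{eq:fast}, $\psi_1\ge C^{-1}\lambda^{-1}\min\psi$ with $C$ independent of $E$.

On the energy level, $\pa_GH=\dot g/w_0$ at $G=1$. Therefore
\[
\varrho=-\frac{\dot g}{w_0}\,\psi+\dot c_0\,\psi_1,\qquad\dot c_0=\frac{3\kappa}4Xs\sin\epsilon\,\sin\sigma,
\]
where $\dot g>0$ is given by \eqref{eq:gdot} and $X>0$. It follows that $\varrho<0$ on the closed half period $[\TT/2,\TT]$. It also follows that $\varrho(\TT/4)>0$ when $\lambda$ is small. So the analytic function $E\mapsto\varrho(\TT/4)-\varrho(0)$ is not identically zero, and $\varrho$ is nonconstant for all but countably many $E$.

By \eqref{eq:ImR}, $\Im R=-\dot H/\sin\epsilon$ along coplanar orbits, so $2\lambda\varrho+\dot\varrho=-\sin\epsilon\,\Im\rho$. If $\rho$ has at most one nonzero Fourier coefficient, then $\varrho$ is a constant or a pure sinusoid. A pure sinusoid cannot be negative on a closed half period. So $\varrho$ is constant in that case.
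\end{proof}

At an energy of type (L), every $\chi_\tau$ is homoclinic. We write $f(\tau,\nu)$ and $M(\tau)$ for its coefficients. They satisfy
\begin{equation}\label{eq:quasi}
f(\tau+1,\nu)=\ee^{-\ii\nu\TT}f(\tau,\nu).
\end{equation}

\begin{lemma}\label{lem:wind}
Let $E$ satisfy the conclusion of Lemma \ref{lem:rho}. For any homoclinic orbit, $f$ does not vanish identically in $\nu$. If $E$ is of type (L), then $|f(\tau,\nu)|$ is nonconstant in $\tau$ for some real $\nu$.
\end{lemma}

\begin{proof}
By \eqref{eq:exp} and its stable analogue, $f$ extends meromorphically to the strip $|\Im\nu|<4\lambda$. Its poles are simple and lie in $2\pi\ZZ/\TT\pm2\ii\lambda$. At $\nu_l=-2\pi l/\TT+2\ii\lambda$, the residue is a nonzero constant times $\Lambda^{2\tau}\rho_l$, where $\rho_l$ is the $l$-th Fourier coefficient of $\rho$. This proves the first claim.

Suppose that $|f(\tau,\nu)|$ is independent of $\tau$ for all real $\nu$. Then the nonzero meromorphic function $f(\tau,\nu)\overline{f(\tau,\bar\nu)}$ is independent of $\tau$. So for $\nu$ outside a discrete subset of the strip, $f(\tau,\nu)$ is finite and nonzero for every $\tau$. By \eqref{eq:quasi}, its argument varies over $0\le\tau\le1$ by $-\TT\Re\nu+2\pi k$, with $k\in\ZZ$. The integer $k$ is locally constant in $\nu$, hence constant.

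If $\rho_l\ne0$, the form of the residue shows that this variation tends to $0$ as $\nu\to\nu_l$. Thus $k=-l$. This cannot hold for two different values of $l$.
\end{proof}

\begin{proposition}\label{prop:generic}
There is a countable set $\mathcal N\ni0$ with the following property. If $\nu\notin\mathcal N$, then for all but countably many $E\in(0,0.026)$ the number $\theta/\pi$ is irrational and one of the following holds:
\begin{enumerate}
\item[(i)] $E$ is nondegenerate;
\item[(ii)] $E$ is of type (L) and $|M(\tau)|$ is nonconstant.
\end{enumerate}
\end{proposition}

\begin{proof}
The claim on $\theta$ holds because $\TT$ is strictly increasing. The energies of type (T) are covered by countably many open intervals, each carrying an analytic family of transverse homoclinic orbits. Those of type (L) are covered by countably many open intervals of loops.

On each such interval $J$, the coefficient $f$ is real analytic in $(E,\nu)\in J\times\RR$. To see this, integrate in \eqref{eq:f} with respect to $\sigma$. The integrand then decays exponentially, uniformly on small complex neighbourhoods of the parameters.

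For type (T) let $\Theta(E,\nu)=f$. For type (L) let $\Theta(E,\nu)=|f(\tau_1,\nu)|^2-|f(0,\nu)|^2$. By Lemma \ref{lem:wind}, for a suitable $\tau_1$ there is $E_*\in J$ with $\Theta(E_*,\cdot)\not\equiv0$. Put the countably many zeros of $\Theta(E_*,\cdot)$ into $\mathcal N$. For any other $\nu$, the function $\Theta(\cdot,\nu)$ has only countably many zeros in $J$. Proposition \ref{prop:TL} concludes the proof.
\end{proof}

\section{Dynamics of the system with $i_{\rm M}>0$}\label{sec:full}

Fix $\nu\ne0$. Let $\Pi$ be the return map of $\HH_\iota$ to $\{h=0\}$, in the variables $(z,E,\Omega)$ with $E=\HH_\iota$. For $\iota=0$ it sends $(z,E,\Omega)$ to $(F_E(z),E,\Omega+\nu\,\mathrm t_E(z))$. All constants below are independent of $\iota$.

\subsection{Curves near the cylinder}

The cylinder $\{z=0\}$ is invariant for all $\iota$, and normally hyperbolic for small $\iota$. We cut off the perturbation near $E=0$ and $E=0.026$, which does not affect the orbits constructed below. By \cite{Fen,HPS}, the local stable and unstable manifolds of the cylinder are $C^4$, jointly in $\iota$.

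We straighten these manifolds to $\{u=0\}$ and $\{v=0\}$ respectively, using coordinates $(u,v)$ that depend only on $(z,E)$ when $\iota=0$. We also replace $\Omega$ by
\[
\phi=\Omega+\nu\sum_{j\ge1}\bigl(\TT-\mathrm t_E(F^{-j}(u,0))\bigr)+\nu\sum_{j\ge0}\bigl(\mathrm t_E(F^j(0,v))-\TT\bigr).
\]
For $\iota=0$, this is the asymptotic phase on both manifolds. On $|u|,|v|\le r$ the map $\Pi$ takes the form
\begin{equation}\label{eq:loc}
\bar u=a_1u,\qquad\bar v=a_2v,\qquad\bar E=E+\iota a_3,\qquad\bar\phi=\phi+\theta(E)+uv\,a_4+\iota a_5.
\end{equation}
The functions $a_j$ are bounded in $C^1$, uniformly for small $r$ and $\iota$. They satisfy $a_1\ge\Lambda_0>1$ and $|a_2|\le\Lambda_0^{-1}$. By \eqref{eq:Hdot},
\begin{equation}\label{eq:a3}
a_3=\Re(\ii\nu A\ee^{\ii\phi})+O(|u|+|v|+\iota).
\end{equation}

Let $K$ be a large constant. For $L\ge1$, an \emph{$L$-curve} is a $C^1$ graph over $|u|\le r/L$ on which
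\[
|v|\le r,\qquad|v_u|\le L,\qquad|\phi_u|\le L,\qquad|E_u|\le K\iota L.
\]
Its \emph{base} is its point with $u=0$. The energy along the curve differs from that of the base by at most $Kr\iota$. A $1$-curve is called \emph{horizontal}.

\begin{lemma}\label{lem:wait}
Fix $\Lambda_1\in(1,\Lambda_0)$. If $K$ is large and then $r$ and $\iota$ are small, the image of an $L$-curve contains a $\max(1,L/\Lambda_1)$-curve, whose base is the image of the base. After $n$ such steps starting from a horizontal curve,
\begin{equation}\label{eq:flat}
|v|+|v_u|\le C\Lambda_0^{-n},\qquad|\phi_u|\le C(\Lambda_1^{-n}+\iota).
\end{equation}
\end{lemma}

\begin{proof}
Assume $K\iota\le1$. Along the curve, each $a_j$ has derivative $O(L)$, and $|u|L\le r$. By \eqref{eq:loc},
\begin{align*}
\bar u_u&\ge\Lambda_0-Cr,&|\bar v_u|&\le L(\Lambda_0^{-1}+Cr),\\
|\bar E_u|&\le K\iota L(1+C/K),&|\bar\phi_u|&\le L(1+CK\iota+Cr).
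\end{align*}
Dividing by $\bar u_u$ proves the first claim. On horizontal curves we have more precisely
\[
|\bar v_u|\le\Lambda_0^{-1}|v_u|+C|v|,\qquad|\bar\phi_u|\le|\phi_u|+C(|v|+|v_u|+\iota).
\]
Since $|v|\le r\Lambda_0^{-n}$ and $\bar u_u\ge\Lambda_1$, induction gives \eqref{eq:flat}.
\end{proof}

We call this operation a \emph{waiting step}. An $L$-curve becomes horizontal after $O(1+\log L)$ waiting steps.

\subsection{Homoclinic transitions}

Let $\chi$ be a homoclinic orbit of energy $E_*$. Suppose it crosses the section at $(u_*,0)$ near time $0$ and, $j$ returns later, at $(0,v_*)$ near time $\zeta$. Shifting $\chi$ and $\zeta$ by multiples of $\TT$, we can make $u_*$ and $v_*$ as small as we wish. We consider two cases.
\begin{enumerate}
\item[(a)] The orbit $\chi$ is transverse. We put $\ell=1$.
\item[(b)] The energy $E_*$ is of type (L), $\theta\notin2\pi\ZZ$, and $\chi=\chi_{\tau_*}$, where $\tau_*$ is a nondegenerate critical point of $\tau\mapsto\Re(\ee^{\ii\phi_*}M(\tau))$ for some $\phi_*$. We put $\ell=|\log\iota|$.
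\end{enumerate}

\begin{lemma}\label{lem:trans}
Given $\varepsilon>0$, there is $C$ such that the following holds for small $\iota$. Let $\gamma$ be obtained from a horizontal curve by at least $C\ell$ waiting steps. Suppose its base has $E$ close enough to $E_*$ and, in case (b), $\phi$ close enough to $\phi_*$, independently of $\iota$. Then $\Pi^j(\gamma)$ contains an $L$-curve with $\log L\le C\ell$, whose base satisfies $|v'|\le2|v_*|$ and
\[
|\phi'-\phi-\nu\zeta|\le\varepsilon,\qquad\bigl|E'-E-\iota\Re(\ii\nu B\ee^{\ii\phi})\bigr|\le\iota\bigl(\varepsilon+C_0|u_*|+C_0|v_*|\bigr).
\]
The constant $C_0$ does not depend on $\varepsilon$, $u_*$ or $v_*$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the $u$-component of $\Pi^j$ near $(u,v)=(u_*,0)$. The $v$- and $\phi$-components of $\Pi^j$ have bounded derivatives along $\gamma$, and the $E$-component has derivative $O(\iota)$. Suppose that $\Delta|_\gamma$ has a zero close to $u_*$, with derivative at least $\mu$ in absolute value on an interval of fixed size around it. Then $\Pi^j(\gamma)$ contains an $L$-curve with $L=O(1+1/\mu)$.

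In case (a), for $v=\iota=0$ the function $\Delta$ is independent of $\phi$ and has a simple zero at $u_*$. By \eqref{eq:flat}, we may take $\mu$ constant.

In case (b), $\Delta$ vanishes for $v=\iota=0$. So on $v=0$ we have $\Delta=\iota\Delta_1(u,E,\phi)+O(\iota^2)$ in $C^1$. We claim that $\Delta_1$ is a nowhere vanishing multiple of $\pa_\tau\Re(\ee^{\ii\phi}M(\tau))$, where $\chi_\tau$ is the orbit through $(u,0)$. This is the Poincar\'e--Melnikov formula (compare \cite{DLS}), and it is obtained as follows.

The loops of the various energies form a hypersurface $\mathcal W$. The symplectic product of two solutions of the variational equation is constant, and solutions tangent to $\mathcal W$ grow at most linearly. So a tangent solution that decays exponentially at either end spans the symplectic orthogonal of $T\mathcal W$, which is a line. It follows that $\pa_\tau\chi_\tau$ decays at both ends, and that the product with $\pa_\tau\chi_\tau$ measures displacement transverse to $\mathcal W$.

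Now differentiate, with respect to $\iota$ at $\iota=0$, a solution on the perturbed unstable manifold and one on the perturbed stable manifold. The derivatives grow at most polynomially as $t\to-\infty$ and $t\to+\infty$ respectively. The product of either with $\pa_\tau\chi_\tau$ has time derivative $\pa_\tau\Re(\ee^{\ii(\phi+\nu t)}R(\chi_\tau(t)))$, up to a fixed sign. Integrating over the two half-lines proves the claim, since \eqref{eq:f} gives
\[
\int_\RR\pa_\tau R(\chi_\tau(t))\,\ee^{\ii\nu t}dt=M'(\tau).
\]

After $C|\log\iota|$ waiting steps, \eqref{eq:flat} gives $|v|+|v_u|\le\iota^2$ and $|E_u|+|\phi_u|=O(\iota)$. So $\Delta|_\gamma=\iota\Delta_1(u,E,\phi)+O(\iota^2)$ in $C^1$, with $(E,\phi)$ frozen at the base. Hence we may take $\mu=\iota/C$.

In both cases, the new base is the image of a point whose orbit is as close as we wish to $(\chi(t),\phi+\nu t)$ during the $j$ returns. This gives the bounds on $v'$ and $\phi'$. The energy of that point differs from $E$ by $O(\iota|u_*|)$. The bound on $E'$ then follows from \eqref{eq:Hdot}, because $B=\int_0^\zeta R(\chi)\ee^{\ii\nu t}dt+O(|u_*|+|v_*|)$.
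\end{proof}

\subsection{Existence of diffusing orbits}

We say that $E_*$ \emph{admits moves with delay $\ell$} if there are a neighbourhood of $E_*$ and a constant $C$ with the following property. For small $\iota$, for either sign, and for every horizontal curve with base energy $E$ in this neighbourhood, some subarc is mapped onto a horizontal curve by $\Pi^n$, where $1\le n\le C\ell$. The new base energy $E'$ satisfies
\[
\iota\le\pm(E'-E)\le C\iota.
\]
Moreover, the orbits of the subarc make at least one homoclinic transition, and their energy stays within $C\iota$ of $E$ throughout. This is an open condition on $E_*$.

\begin{proposition}\label{prop:moves}
A nondegenerate energy admits moves with delay $1$. An energy of type (L) with $\theta/\pi$ irrational and $|M(\tau)|$ nonconstant admits moves with delay $|\log\iota|$.
\end{proposition}

\begin{proof}
A \emph{round} consists of $O(\ell)$ waiting steps, one transition as in Lemma \ref{lem:trans}, and further waiting steps until the curve is horizontal.

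\emph{Nonresonant energies.} If $\theta(E_*)\notin\pi\ZZ$, define near $E_*$ the corrected energy
\[
\tilde E=E-\iota\Re\Bigl(\frac{\ii\nu A\,\ee^{\ii\phi}}{\ee^{\ii\theta}-1}\Bigr)=E+O(\iota).
\]
By \eqref{eq:loc} and \eqref{eq:a3}, a waiting step changes $\tilde E$ at the base by $O(\iota|v|+\iota^2)$, and $v$ decays geometrically. By Lemma \ref{lem:trans} and \eqref{eq:fAB}, a transition made at phase $\phi$, together with the $O(\ell)$ waiting steps after it, changes $\tilde E$ by
\begin{equation}\label{eq:gain}
\iota\bigl[\Re(\ii\nu M\ee^{\ii\phi})+O(\varepsilon+|u_*|+|v_*|+\ell\iota)\bigr].
\end{equation}
It remains to choose the phase.

In case (a), $M\ne0$. Every orbit of the rotation by $\theta\notin\pi\ZZ$ meets every open half circle. By compactness there is $b>0$, depending only on $|\nu M|$ and $\theta$, such that a bounded number of extra waiting steps achieves $\pm\Re(\ii\nu M\ee^{\ii\phi})\ge2b$.

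In case (b), the analytic function $\Re(\overline{M'}M)$ is not identically zero, since $|M|$ is nonconstant. Neither is $\Im(\overline{M'}M'')$. Otherwise the curve $M(\tau)$ would lie on a line, which \eqref{eq:quasi} forbids for $\theta\notin\pi\ZZ$. Choose $\tau_*$ where both are nonzero, and take
\[
\ee^{\ii\phi_*}=\pm\,\ii\,\overline{M'(\tau_*)}/|M'(\tau_*)|.
\]
Then $\tau_*$ is a nondegenerate critical point of $\Re(\ee^{\ii\phi_*}M)$. The number $\Re(\ii\nu M(\tau_*)\ee^{\ii\phi_*})$ is nonzero and has whichever sign we choose; call its modulus $3b$. Replacing $(\tau_*,\phi_*)$ by $(\tau_*-k,\phi_*-k\theta)$ makes $u_*$ small and does not change this number. Since $\theta/\pi$ is irrational, a bounded number of extra waiting steps brings $\phi$ into any given neighbourhood of $\phi_*$.

In both cases, choose $u_*$, $v_*$ and $\varepsilon$ small compared with $b$, and then the neighbourhood of $E_*$ and $\iota$ small. The initial waiting changes $\tilde E$ by $O(\iota)$. By \eqref{eq:gain}, each round then changes it by at least $b\iota$ in the chosen direction. A bounded number of rounds gives the required move. The base energy stays within $O(\iota)$ of its initial value, and hence so does the energy of every orbit involved.

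\emph{Resonant energies.} Let $\theta(E_*)\in2\pi\ZZ$ and $\nu\zeta\notin\pi\ZZ$. Then $A\ne0$ by \eqref{eq:fAB}. Near $E_*$, waiting steps hardly move the phase, so a round changes it by $\nu\zeta$ up to an arbitrarily small error. There is therefore $b>0$ such that a bounded positive number of rounds achieves $\pm\Re(\ii\nu A\ee^{\ii\phi})\ge2b$. These rounds change the energy by at most $C_1\iota$.

Now make $N$ waiting steps. If the neighbourhood of $E_*$ and $\iota$ are small enough in terms of $N$, then by \eqref{eq:a3} these steps change the energy by at least $(Nb-C)\iota$ in the chosen direction. It suffices to take $Nb\ge C+C_1+1$.
\end{proof}

\begin{proposition}\label{prop:control}
If every point of a compact interval $I\subset[E_0,E_1]$ admits moves with delay $\ell$, then the energy is controllable on $I$ with delay $\ell$.
\end{proposition}

\begin{proof}
By compactness, moves are available on a neighbourhood of $I$ with a single constant $C$. Start from the horizontal curve $\{v=0,\ E=\EE(0),\ \phi=0\}$. Make a fixed number of waiting steps, so large that the surviving initial points have $e<\delta$, and call the resulting curve $\gamma_0$.

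Suppose $\gamma_k$ has been constructed. Let $E^{(k)}$ be its base energy, and let $t_k$ be the time taken to reach its base from the initial curve. Obtain $\gamma_{k+1}$ by a move upwards if $E^{(k)}\le\EE(t_k)$, and downwards otherwise.

The elapsed time is the increment of the lifted angle $\Omega$ divided by $\nu$, and $\Omega$ varies by a bounded amount on each horizontal curve. So the arrival times at all points of $\gamma_k$ are $t_k+O(1)$, and $|t_{k+1}-t_k|=O(\ell)$. If the Lipschitz constant of $\EE$ is a small enough multiple of $\iota/\ell$, then $|\EE(t_{k+1})-\EE(t_k)|\le\iota$. Hence
\[
|E^{(k+1)}-\EE(t_{k+1})|\le\max\bigl(|E^{(k)}-\EE(t_k)|,\,(C+1)\iota\bigr).
\]
The error therefore stays $O(\iota)$, and the construction continues indefinitely.

The preimages of the curves $\gamma_k$ are nested compact arcs of the initial curve. Any point in their intersection gives the required trajectory. It has $e(0)>0$ because it makes homoclinic transitions.
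\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:time}]
Controllability follows from Propositions \ref{prop:moves} and \ref{prop:control}.

For the second statement, let $\EE$ increase from $E_0$ to $E_1$ at the largest allowed speed and then stay constant. After a time $O(1/\iota)$ we have a horizontal curve with base energy $E_1+O(\iota)$. By \eqref{eq:flat}, after a fixed number of further waiting steps it passes as close as we wish to the homoclinic orbit of $\PP_{E_1}$ that exceeds $e=0.78$. The corresponding trajectory reaches $e=0.78$ within a bounded time, during which the energy changes by $O(\iota)$.

During waiting steps the trajectory is within $O(r+\iota)$ of the orbits $\PP_E$. During transitions it is as close as we wish to the homoclinic orbits used. Taking $r$ small gives the $\delta$-closeness.

Finally, the lunar term and its $\Omega$-derivative are bounded on the whole phase space, so \eqref{eq:Hdot} gives $|\frac d{dt}\HH_\iota|\le C\iota$ everywhere. This proves the lower bound on the time.
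\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Take $\mathcal N$ from Proposition \ref{prop:generic}, and let $\nu\notin\mathcal N$. Let $\mathcal G$ be the set of energies in $(0,0.026)$ that admit moves with delay $1$, or that are of type (L) and admit moves with delay $|\log\iota|$. This set is open. By Propositions \ref{prop:generic} and \ref{prop:moves}, its complement is countable. Put $Z=[E_0,E_1]\setminus\mathcal G$ and apply Proposition \ref{prop:control}. The logarithm is needed only if $I$ contains an energy of type (L).
\end{proof}

\section{Conclusions}

The drift found in \cite{ABGG} occurs on the optimal time scale $1/i_{\rm M}$, and the energy can follow any prescribed path that varies slowly enough on that scale. For the Galileo parameters, the hyperbolicity of the circular orbits and the monotonicity of their period are now proved on $[E_0,E_1]$. So is the existence of homoclinic orbits at all but finitely many of these energies. For all but countably many nodal frequencies, diffusion holds with no numerical input.

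We have not removed the hypotheses from the full reentry statement. Our argument does not show that $Z$ is empty, or that a given frequency, such as the nominal one, lies outside $\mathcal N$. It also gives no lower bound on the eccentricity of the homoclinic orbits. The physical inclination $i_{\rm M}=5.15^\circ$ remains outside the reach of this perturbative approach.

\end{document}
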